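\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\def\R{{\mathbb R}}
\def\C{{\mathcal C}}
\def\K{{\mathcal K}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\LC{{\nabla^g}}
\def\Hess{\operatorname{Hess}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Periodic generalized Ricci solitons]{A curvature identity for axially symmetric 3--manifolds with torsion and periodic generalized Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a complete three-dimensional steady gradient generalized Ricci soliton with infinite fundamental group need not be covered by a cylindrical one, in contrast with the torsion-free case.

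For every non-negative dilaton constant and any two numbers $0<h_-<h_+$, a complete soliton of bounded curvature is constructed on $\R^3$ which is periodic along an axis and whose torsion oscillates in norm between $h_-$ and $h_+$ on this axis. It is proved that its isometry group is one-dimensional and that both torsion connections have holonomy $SO(3)$. For vanishing dilaton constant these are smooth non-uniform flux tubes solving the NS--NS supergravity equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Metric connections $\nabla^{\pm}=\LC\pm\frac12H$ with closed torsion 3-form $H$ describe the NS--NS sector of string theory \cite{CFMP} and are the basic objects of the generalized Ricci flow \cite{GFS}. A \emph{steady gradient generalized Ricci soliton}, or briefly a \emph{soliton}, is a triple $(g,H,f)$ satisfying
\begin{equation}\label{sol}
Ric^g+\Hess f=\frac14H^2,\qquad \delta(e^{-f}H)=0,\qquad dH=0.
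\end{equation}
On a soliton the function
\begin{equation}\label{dil}
\C=|df|^2-\Delta f-|H|^2
\end{equation}
is constant (see e.g. \cite[Proposition~2.1]{PC}). It is called the dilaton constant. The solitons with $\C=0$ are the solutions of the NS--NS supergravity equations.

In dimension three the complete solitons with $H\ne0$ have been studied under strong symmetry assumptions. Streets found a family of torus invariant solitons on $S^3$ \cite{S1}, and it is conjectured that these give all compact examples \cite[Section~2]{S2}. Podest\`a and Raffero constructed $SO(3)$-invariant solitons on $\R^3$ \cite{PR}. Cochran and Womack classified the complete $SO(3)$-invariant solitons, among which there is an asymptotically conical one with $\C=0$ \cite{CW}. Pino Carmona determined the complete diagonal solitons on $\R^3$ invariant under $SO(2)\times\R$ \cite{PC}. There is one for each $\C\ge0$ and each positive value of $|H|$ on the axis, and we call them \emph{cylindrical}. For $\C=0$ this is the Melvin flux tube of string theory \cite{Ts,RT1}.

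Without torsion, a discrete translational symmetry forces a continuous one. Indeed, a complete steady gradient Ricci soliton of dimension three has non-negative sectional curvature \cite{Ch}. If its fundamental group is infinite then the universal cover splits off a line \cite{CG}, so it is flat or the product of the cigar with $\R$. A splitting theorem of this kind also holds for compact solitons with torsion \cite[Theorem~2.4]{S2}. The classification problem in the complete case therefore leads to two questions.
\begin{itemize}
\item[1)] Is every complete three-dimensional soliton with $H\neq0$ and infinite fundamental group covered by a cylindrical one?
\item[2)] Are the conical soliton and the Melvin flux tube the only complete simply connected three-dimensional solitons with $H\ne0$ and $\C=0$?
\end{itemize}
We have not seen these questions stated in print, and the results quoted above, which all assume cohomogeneity at most one or compactness, do not decide them. The aim of this paper is to answer both in the negative. Our main result is the following

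\begin{thrm}\label{main}
Let $\C\ge0$ and $0<h_-<h_+$. There exist $\ell>0$ and a complete soliton $(g,H,f)$ on $\R^3=\R^2_x\times\R_z$, with dilaton constant $\C$ and bounded sectional curvature, such that:
\begin{itemize}
\item[a)] The isometry group of $g$ is the group $O(2)\times D_\infty$ generated by the orthogonal transformations of $x$ and the maps $z\mapsto-z$, $z\mapsto z+2\ell$. It preserves $f$;
\item[b)] The norm $|H|$ is strictly decreasing in $|x|$ and in $z\in[0,\ell]$, and
\[|H|(0,0)=h_+,\qquad |H|(0,\ell)=h_-;\]
\item[c)] Both torsion connections $\nabla^{\pm}$ have holonomy $SO(3)$.
\end{itemize}
\end{thrm}

There is no restriction on the size of $h_+/h_-$. Taking the quotient by the translations, we obtain

\begin{cor}\label{co1}
The manifold $\R^2\times S^1$ carries a two-parameter family of pairwise non-homothetic complete solitons whose universal covers have one-dimensional isometry group. These covers are not cylindrical and do not split off a line. A one-parameter subfamily solves the NS--NS supergravity equations.
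\end{cor}

The cylindrical solitons appear as the limiting case $h_-=h_+$.

\begin{cor}\label{co2}
Every cylindrical soliton is a limit, in $C^\infty$ on compact sets, of solitons given by Theorem~\ref{main}.
\end{cor}

The proof reduces \eqref{sol} to one non-local elliptic equation for $f$. The radial coordinate is $\rho=e^{-f}a$, where $a$ is the length of the rotational Killing field. Far from the cylindrical solitons the difficulty is that this coordinate could degenerate. We exclude this with a curvature identity, Proposition~\ref{ident}. It shows that the sectional curvature $K$ of the planes orthogonal to the Killing field keeps satisfying $K<\frac34|H|^2$ along a continuum of solutions, and this inequality leads to all the necessary estimates.

\begin{rmrk}
Tachyonic modes of the Melvin flux tube models were found by Russo and Tseytlin \cite{RT1,RT2}. The idea that the threshold of such an instability gives non-uniform static solutions is familiar from black strings \cite{GL,Gu}. The use of an areal radius as a coordinate is standard in general relativity. Continuation with a preserved nodal property goes back to Rabinowitz \cite{Ra}.
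\end{rmrk}

\begin{conv}
We write $\Delta=\operatorname{tr}\Hess$ and $H^2_{ij}=H_{iab}H_{jab}$, and $|H|$ is the norm of $H$ as a form, so that $|vol_g|=1$. On $\R^2_x\times\R_z$ we put $\rho=|x|$ and denote by $\phi$ the polar angle. The disc $\{\rho<R\}$ is $B_R$, and $B_\infty=\R^2$. All functions are independent of $\phi$, and smoothness refers to the Cartesian coordinates $(x,z)$. The constant $\C\ge0$ is fixed.
\end{conv}

\section{Preliminaries}
We collect here the form of the soliton equations in dimension three and the analytic results which we use.

\subsection{Solitons in dimension three}
On an oriented 3-manifold the second equation in \eqref{sol} says that $H$ is a constant multiple of $e^fvol_g$. If $H\neq0$, we choose the orientation and the additive constant in $f$ so that
\[H=2k\,vol_g,\qquad k=e^f.\]
Then \eqref{sol} and \eqref{dil} become
\begin{equation}\label{sol3}
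Ric^g+\Hess f=2k^2g,\qquad Lf=-4k^2-\C,\qquad\text{where}\quad L=\Delta-\la df,d\,\cdot\,\ra.
\end{equation}
The trace of \eqref{sol3} gives
\begin{equation}\label{scal}
Scal^g=10k^2+\C-|df|^2.
\end{equation}
Put
\[U=-f,\qquad \tilde g=e^{2U}g,\qquad V=V(U)=2e^{-4U}+\C e^{-2U}.\]
We have $Ric^{\tilde g}=Ric^g+\Hess f+df\otimes df+(Lf)g$ and $\Delta^{\tilde g}=e^{-2U}L$. Hence \eqref{sol3} is equivalent to
\begin{equation}\label{ein}
Ric^{\tilde g}=dU\otimes dU-V\tilde g,\qquad \Delta^{\tilde g}U=-\frac12V'.
\end{equation}

\subsection{Analytic tools}
The $L^p$ and Schauder estimates, the Harnack inequality, the strong maximum principle and the Hopf lemma are used as in \cite{GT}. We also need the next two results.

\begin{lemma}\cite[Proposition~1.1]{BN}\label{small}
Let $P$ be a uniformly elliptic operator with bounded coefficients on a bounded open set $\Omega$. There is $\varepsilon>0$, depending only on the ellipticity constant and on bounds for the coefficients and the diameter of $\Omega$, with the following property. If $\Omega$ has volume less than $\varepsilon$, $P\psi\le0$ in $\Omega$ and $\psi\ge0$ on $\partial\Omega$, then $\psi\ge0$ in $\Omega$.
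\end{lemma}

\begin{thrm}[{\cite{Ra}, \cite[Theorem~II.3.3]{Ki}}]\label{rab}
Let $\B$ be a real Banach space and let $\K:\R\times\B\to\B$ be a $C^1$ map which sends bounded sets to relatively compact sets. Let $\K(\tau,U_1)=U_1$ for all $\tau$ and put $T_\tau=D_U\K(\tau,U_1)$. Suppose that $I-T_\tau$ is invertible for $\tau\ne\tau_0$ near $\tau_0$, and that the total algebraic multiplicity of the eigenvalues of $T_\tau$ in $(1,\infty)$ changes parity at $\tau_0$.

Then $(\tau_0,U_1)$ lies in the closure $\mathcal S$ of $\{(\tau,U):\K(\tau,U)=U\ne U_1\}$, and its connected component in $\mathcal S$ is unbounded or contains a point $(\tau,U_1)$ with $\tau\ne\tau_0$.
\end{thrm}

\section{Axially symmetric solitons}

\subsection{The reduced system}
Let $U$, $m>0$ and $\Lambda>0$ be smooth functions on $B_R\times\R$ with $m=\Lambda=1$ on the axis $\rho=0$. We consider the metric
\begin{equation}\label{met}
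\tilde g=\frac{d\rho^2+\Lambda^2dz^2}{m}+\rho^2d\phi^2=|dx|^2+\frac{1-m}{m\rho^2}(x\cdot dx)^2+\frac{\Lambda^2}{m}dz^2.
\end{equation}
The second expression shows that it is smooth across the axis.

\begin{prop}\label{red}
The pair $(\tilde g,U)$ satisfies \eqref{ein} if and only if
\begin{align}
&U_{\rho\rho}+\Big(\frac1\rho+\frac{\rho V}{m}\Big)U_\rho+\frac1\Lambda\Big(\frac{U_z}{\Lambda}\Big)_z=-\frac{V'}{2m},\label{r1}\\
&(\log m)_\rho=\rho\Big(\frac Vm-U_\rho^2+\frac{U_z^2}{\Lambda^2}\Big),\label{r2}\\
&(\log m)_z=-2\rho U_\rho U_z,\label{r3}\\
&(\log\Lambda)_\rho=\frac{\rho V}{m}.\label{r4}
\end{align}
If \eqref{r1}, \eqref{r3} and \eqref{r4} hold, it is enough to require \eqref{r2} at $z=0$.
\end{prop}

\begin{proof}
By continuity it suffices to work in $\rho>0$. Write $\tilde g=q+\rho^2d\phi^2$ and let $K^q$ be the Gauss curvature of $q$. By the formulas for a warped product, the first equation in \eqref{ein} reads
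\[\Delta^q\rho=\rho V,\qquad \rho^{-1}\Hess^q\rho+dU\otimes dU=(K^q+V)q.\]
This is equivalent to
\begin{equation}\label{hess}
\Hess^q\rho=\frac\rho2\big(|dU|_q^2+V\big)q-\rho\,dU\otimes dU
\end{equation}
together with $2K^q=|dU|_q^2-V$. The second equation in \eqref{ein} is $\operatorname{div}^q(\rho\,dU)=-\frac12\rho V'$, which is \eqref{r1}.

The formula for $K^q$ follows from \eqref{hess} and \eqref{r1}. Indeed, the divergence of \eqref{hess} gives
\[d(\rho V)+K^qd\rho=\rho V'dU+\frac12\big(|dU|_q^2+V\big)d\rho,\]
and $d\rho\ne0$. In the orthonormal frame $e_1=\sqrt m\,\partial_\rho$, $e_2=\sqrt m\,\Lambda^{-1}\partial_z$ we have
\[\Hess^q\rho(e_1,e_1)=\frac{m_\rho}2,\qquad \Hess^q\rho(e_1,e_2)=\frac{m_z}{2\Lambda},\qquad \Delta^q\rho=m(\log\Lambda)_\rho.\]
Thus \eqref{hess} is the same as \eqref{r2}--\eqref{r4}.

Finally, let $\mathcal E$ be the left-hand side of \eqref{r2} minus its right-hand side. Using \eqref{r3} we get
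\[\mathcal E_z=-2\rho U_z\Big[U_{\rho\rho}+\Big(\frac1\rho+\frac{\rho V}{m}\Big)U_\rho+\frac1\Lambda\Big(\frac{U_z}{\Lambda}\Big)_z+\frac{V'}{2m}\Big],\]
which vanishes by \eqref{r1}.
\end{proof}

By a \emph{solution} we mean a smooth solution $(U,m,\Lambda)$ of \eqref{r1}--\eqref{r4} with $m=\Lambda=1$ on the axis. It determines the soliton $g=e^{-2U}\tilde g$, $f=-U$, $H=2e^fvol_g$.

Put $p=\rho U_\rho$. Differentiating \eqref{r1} and applying \eqref{r3}, we see that $\psi=U_z$ satisfies the linear elliptic equation
\begin{equation}\label{lin}
\psi_{\rho\rho}+\Big(\frac1\rho+\frac{\rho V}{m}\Big)\psi_\rho+\Big(\frac1\Lambda\Big(\frac{\psi}{\Lambda}\Big)_z\Big)_z+Q\psi=0,
\end{equation}
whose coefficients are smooth in Cartesian coordinates. Here
\begin{equation}\label{Q}
Q=\frac1m\Big(\frac12V''+2pV'+2p^2V\Big)=\frac2m\Big(2e^{-4U}(2-p)^2+\C e^{-2U}(1-p)^2\Big).
\end{equation}

\subsection{The cylindrical solitons}
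Write $\C=4c^2$ with $c\geq0$ and let $b>0$. Put $s=c^{-2}\tanh^2(ct)$, or $s=t^2$ if $c=0$, and
\[\Pi=1+b^2s,\qquad \Gamma=1-c^2s,\qquad \beta=2b^2+c^2,\qquad \Sigma=1+\beta s.\]
The cylindrical soliton with $|H|=2b$ on the axis is \cite[Theorem~1.1]{PC}
\begin{equation}\label{cyl}
g=dt^2+\frac{s\,d\phi^2+b^2dz^2}{\Pi},\qquad e^f=\frac{b\,\Gamma}{\Pi}.
\end{equation}
The function $\rho^2=s\Pi/(b^2\Gamma^2)$ increases from $0$ to $\infty$. Thus \eqref{cyl} gives a solution on $\R^3$ which does not depend on $z$. We denote it by $U_b$, and we set
\[\rho_*(b)=\frac{\sqrt{3b^2+c^2}}{2b^3}.\]
This is a decreasing function of $b$.

\begin{lemma}\label{lcyl}
The following statements hold.
\begin{itemize}
\item[a)] $U_b$ is the only $z$-independent solution with $U(0)=-\log b$. A $z$-independent solution of the linearization of \eqref{r1}--\eqref{r4} at $U_b$ which vanishes on the axis is zero;
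\item[b)] For the solution $U_b$ and $R>\rho_*(b)$, the lowest Dirichlet eigenvalue of
\begin{equation}\label{sl}
-(\rho\Lambda\varphi')'-\rho\Lambda Q\varphi=\mu\,\rho\Lambda^{-1}\varphi
\end{equation}
on radial functions in $B_R$ is negative. We write it as $-\nu^2$ with $\nu=\nu(b,R)>0$;
\item[c)] In this case \eqref{lin} has a positive solution on $B_R\times(0,\ell)$ with zero boundary values exactly when $\ell=\pi/\nu$, and then every solution with zero boundary values is a multiple of it. There is no positive solution of \eqref{lin} on $B_R\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $z$-independent solution, \eqref{r1} and \eqref{r4} give
\[U_\rho=-\frac1{\rho\Lambda}\int_0^\rho\frac{r\Lambda V'}{2m}\,dr.\]
Together with \eqref{r2} and \eqref{r4}, integrated from the axis, this is a Volterra system. Gronwall's inequality, applied to it and to its linearization, proves a).

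A calculation from \eqref{cyl} gives $1-p=\Gamma/\Sigma$, $2-p=2\Pi/\Sigma$, and $L\psi=4\Gamma^2(s\psi_s)_s$ for $\psi=\psi(s)$. For such $\psi$ the equation \eqref{lin}, multiplied by $e^{2U}m$, takes the form
\[4\Gamma^2\Big((s\psi_s)_s+\frac{2\beta}{\Sigma^2}\psi\Big)=0.\]
It has the solution $\psi=(1-\beta s)/(1+\beta s)$, whose first zero is at $s=1/\beta$, that is, at $\rho=\rho_*(b)$. So the lowest eigenvalue of \eqref{sl} on $B_{\rho_*(b)}$ is zero, and b) follows from strict domain monotonicity.

Let $\varphi_R>0$ be the first eigenfunction of \eqref{sl}. Then $\varphi_R\sin\nu z$ solves \eqref{lin}, and separation of variables gives the first claim in c). For the last one choose $R'\in(\rho_*(b),R)$ and put $\nu'=\nu(b,R')$. Green's formula on $B_{R'}\times(0,\pi/\nu')$, applied to $\varphi_{R'}\sin\nu'z$ and a positive solution on $B_R\times\R$, has a non-zero boundary term. This is a contradiction.
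\end{proof}

\section{The curvature identity}\label{sid}
Consider a solution and write its soliton metric as $g=\bar g+a^2d\phi^2$. Let $D$ and $K$ be the Levi-Civita connection and the Gauss curvature of $\bar g$. In this section all norms are taken with respect to $g$. Put
\[\chi=\log a,\qquad \xi=\log\rho=\chi-f,\qquad \kappa=K-2k^2.\]
On functions independent of $\phi$ we have $L=\Delta^{\bar g}+\la d\xi,d\,\cdot\,\ra$. The equations \eqref{sol3} become
\begin{equation}\label{two}
D^2\xi=\kappa\bar g-d\chi\otimes d\chi,\qquad L\chi=-2k^2,\qquad L\xi=2k^2+\C.
\end{equation}
We introduce the function
\begin{equation}\label{theta}
\Theta=|d\xi|^2-|d\chi|^2-\C=2e^{2U}m\frac{U_\rho}{\rho}-|dU|^2-\C,
\end{equation}
which is smooth across the axis. The trace of the first equation in \eqref{two} yields
\begin{equation}\label{kap}
\kappa=k^2-\frac12\Theta,\qquad\text{that is,}\qquad \Theta=\frac32|H|^2-2K.
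\end{equation}
Since $1-p=\la d\xi,d\chi\ra/|d\xi|^2$ and $\C\geq0$, we have
\begin{equation}\label{pb}
\Theta\ge0\ \Longrightarrow\ 0\le p\le2,
\end{equation}
with strict inequalities off the axis if $\Theta>0$.

\begin{prop}\label{ident}
Put $X=|d\chi|^2$ and $Y=\la d\xi,d\chi\ra$. Off the axis, at the points where $X>0$, we have
\begin{equation}\label{id}
\frac12L\Theta+\frac YX\la d\chi,d\Theta\ra+\big(\kappa+k^2+\Theta+\C-Z\big)\Theta=-2k^2Z-\frac2X|E|^2,
\end{equation}
where $Z=|d\xi|^2-Y^2/X\ge0$ and $E=\kappa\,d\xi+k^2d\chi-\frac12d\Theta$.
\end{prop}

\begin{proof}
By \eqref{two}, the Bochner formula for $L$ is
\[\frac12L|dw|^2=|D^2w|^2+\la dw,dLw\ra+2k^2|dw|^2+\la d\chi,dw\ra^2.\]
Apply it to $w=\xi$ and $w=\chi$ and subtract. Using $d(k^2)=2k^2(d\chi-d\xi)$ and $|D^2\xi|^2=2\kappa^2-2\kappa X+X^2$, we get
\begin{equation}\label{b1}
\frac12L\Theta=2\kappa^2-2\kappa X+Y^2-2k^2(\Theta+\C)-|D^2\chi|^2.
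\end{equation}
The differential of \eqref{theta} is
\begin{equation}\label{dth}
\frac12d\Theta=\kappa\,d\xi-Y\,d\chi-D^2\chi(d\chi,\cdot).
\end{equation}
Thus $S=D^2\chi$ satisfies $S(d\chi,\cdot)=E-(Y+k^2)d\chi$, and $\operatorname{tr}S=-Y-2k^2$ by \eqref{two}. Every symmetric tensor $S$ in dimension two satisfies
\[X|S|^2=2|S(d\chi,\cdot)|^2-2(\operatorname{tr}S)\,S(d\chi,d\chi)+(\operatorname{tr}S)^2X.\]
In our case this gives
\begin{equation}\label{b2}
|D^2\chi|^2=\frac2X|E|^2-2\kappa\frac{Y^2}X+\frac YX\la d\chi,d\Theta\ra+Y^2+2k^4.
\end{equation}
Substitute \eqref{b2} into \eqref{b1} and use $Y^2/X-X=\Theta+\C-Z$ to obtain
\[\frac12L\Theta+\frac YX\la d\chi,d\Theta\ra=2(\kappa-k^2)(\kappa+k^2+\Theta+\C)-2\kappa Z-\frac2X|E|^2.\]
Now \eqref{id} follows from \eqref{kap}.
\end{proof}

Suppose that a solution is smooth on $\bar B_R\times\R$ with $R<\infty$ and that $U$ is constant on $\rho=R$. Let $n$ be the outer unit normal and $e$ the unit tangent of this curve with respect to $\bar g$. Both $\xi$ and $\chi$ are constant on it. Therefore, with $y=1-p$, we have there $d\chi=y\,d\xi$ and $D^2\chi(e,e)=y\,D^2\xi(e,e)=y\kappa$. It follows from \eqref{two} that on $\rho=R$
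\begin{equation}\label{bd}
D^2\chi(n,n)=-2k^2-y\big(|d\xi|^2+\kappa\big),\qquad D^2U(n,n)=4k^2+\C-p\big(|d\xi|^2+\kappa\big).
\end{equation}

\begin{thrm}\label{pos}
Consider a solution on $\R^3$, or a solution on $\bar B_R\times\R$ with $U$ constant on the boundary. If $\Theta\ge0$ everywhere, then $\Theta>0$ everywhere.
\end{thrm}

\begin{proof}
Suppose that $\Theta(o)=0$. Then $\kappa=k^2$ at $o$.

Let $o$ be on the axis. When we approach $o$, the function $X$ tends to infinity while $d\xi-d\chi=dU$ stays bounded. Hence $Y/X\to1$, $Z$ is bounded and $|E|^2/X\to4k^4(o)$. The upper limit of the right-hand side of \eqref{id} is therefore negative. On the other hand, $\la d\chi,d\Theta\ra=\Hess\Theta(v,v)$ for $v=a^{-1}\partial_\phi$, and $o$ is a minimum of $\Theta$. So the lower limit of the left-hand side is non-negative, a contradiction.

Let $o$ be an interior point off the axis. Since $d\Theta(o)=0$ and $d\xi\neq0$, the formula \eqref{dth} shows that $d\chi(o)\ne0$. Thus \eqref{id} holds near $o$, and the strong maximum principle gives $\Theta=0$ near $o$. The zero set of $\Theta$ is then open and closed in the interior and misses the axis. Hence $\Theta>0$ in the interior.

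Let $o$ be on the boundary. We get from \eqref{dth} and \eqref{bd} that at $o$
\[\frac12\partial_n\Theta=|d\xi|\big(\kappa(1+y^2)+2k^2y\big)=|d\xi|\,k^2(1+y)^2\ge0.\]
If $y(o)=0$ this is positive, which is impossible at a minimum. If $y(o)\ne0$ then $X(o)>0$, and the Hopf lemma applied to \eqref{id} gives $\partial_n\Theta<0$, again a contradiction.
\end{proof}

\section{A priori estimates}
For $R<\infty$ we impose on solutions on $\bar B_R\times\R$ the conditions
\begin{equation}\label{bc}
U\ \text{is even and $2\ell$-periodic in $z$},\qquad U|_{\rho=R}=const.,\qquad U(0,0)+U(0,\ell)=0.
\end{equation}
By \eqref{r3} and \eqref{r4}, the functions $m$ and $\Lambda$ are then even and periodic as well.

\begin{dfn}
A solution satisfying \eqref{bc} is \emph{admissible} if $U_z>0$ on $B_R\times(0,\ell)$ and $\Theta>0$ on $\bar B_R\times\R$. Its \emph{amplitude} is $\alpha=U(0,\ell)>0$.
\end{dfn}

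We shall use the operator
\[\I F=\int_0^\rho rF\,dr=|x|^2\int_0^1tF(tx,z)\,dt,\]
which is bounded on each H\"older space over $\bar B_R\times\R$.

\begin{prop}\label{apr}
Let $\alpha_0>0$ and $R_0>\rho_*(e^{-\alpha_0})$. Every admissible solution with $\alpha\le\alpha_0$ and $R\ge R_0+1$ has the following properties.
\begin{itemize}
\item[a)] $k\le e^{\alpha}$ and $|df|_g^2\le26e^{2\alpha}+4\C$;
\item[b)] If $R'\le R-1$ or $R'=R$, the $C^j$ norms of $U$, $\log m$ and $\log\Lambda$ on $\bar B_{R'}\times\R$ are bounded in terms of $\alpha_0,R',j$;
\item[c)] $C^{-1}\alpha\le\ell\le C$, where $C$ depends only on $\alpha_0$ and $R_0$;
\item[d)] $\ell$ is bounded below by a positive constant depending only on $\alpha_0$ and $R$.
\end{itemize}
\end{prop}

\begin{proof}
a) By \eqref{pb} and the sign of $U_z$, the minimum of $U$ is $U(0,0)=-\alpha$. Hence $k\le e^\alpha$. The periodic function $W=|df|^2_g$ attains its maximum. From \eqref{sol3} and the Bochner formula we obtain
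\[\frac12LW=|\Hess f|^2-6k^2W\ge\frac13(W-4k^2-\C)^2-6k^2W.\]
At an interior maximum this gives $W\le26k^2+2\C$. At a maximum on the boundary we have $\partial_nW=2(\partial_nU)D^2U(n,n)\ge0$ and $\partial_nU>0$. Moreover, $W=p^2|d\xi|^2\le2p|d\xi|^2$ there, and $|d\xi|^2+\kappa\ge\frac12|d\xi|^2$ by \eqref{theta} and \eqref{kap}. Then \eqref{bd} yields $W\le16k^2+4\C$.

b) By a), the functions $V$, $V'$ and
\begin{equation}\label{gr}
m\big(U_\rho^2+\Lambda^{-2}U_z^2\big)=|dU|^2_{\tilde g}=k^2W
\end{equation}
are bounded. So \eqref{r2} gives $|m_\rho|\le C\rho$. Therefore $m\le1+C\rho^2$, and $m\ge\frac12$ for $\rho\le\rho_0$, where $\rho_0>0$ depends only on $\alpha_0$. For $\rho\ge\rho_0$ we use \eqref{r2} and \eqref{pb} to get
\[(\log m)_\rho\ge-\frac{p^2}{\rho}\ge-\frac4\rho.\]
Thus $\log m$ is bounded on bounded ranges of $\rho$. On such ranges \eqref{r4} bounds $\log\Lambda=\I(V/m)$, and then \eqref{gr} bounds $U$ in $C^1$. Next, \eqref{r2} and \eqref{r3} bound $\log m$ in $C^1$, and consequently $\log\Lambda$ is bounded in $C^1$.

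Now \eqref{r1} is a uniformly elliptic equation with Lipschitz leading coefficients and bounded remaining terms. The $L^p$ estimates on pieces of unit length in $z$ bound $U$ in $C^{1,1/2}$. A $C^{j,1/2}$ bound for $U$ gives the same bound for $\log m$ by \eqref{r2} and \eqref{r3}, and for $\log\Lambda=\I(V/m)$. The Schauder estimates then bound $U$ in $C^{j+1,1/2}$. We use interior estimates if $R'\le R-1$, and estimates up to the boundary, where $U$ is constant, if $R'=R$.

c) On the axis \eqref{gr} gives $|U_z|\le C$, so $2\alpha\le C\ell$.

Suppose that there is a sequence of such solutions with $\ell_i\to\infty$. The integral of $U_z\ge0$ over $B_{R_0}\times(0,\ell_i)$ is bounded by b). Divide $(0,\ell_i)$ into $[\sqrt{\ell_i}]$ equal intervals, choose one on which this integral is smallest, and translate its midpoint to $z=0$. By b), a subsequence converges smoothly on compact sets to a $z$-independent solution on $B_{R_0}\times\R$. By Lemma~\ref{lcyl}~a) the limit is $U_b$ with $b\ge e^{-\alpha_0}$, so that $R_0>\rho_*(b)$.

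The translated functions $U_z/U_z(0,0)$ are positive solutions of \eqref{lin}. By the Harnack inequality and the Schauder estimates, a subsequence converges to a positive solution of \eqref{lin} for $U_b$ on $B_{R_0}\times\R$. This contradicts Lemma~\ref{lcyl}~c).

d) The function $U_z$ is positive on $B_R\times(0,\ell)$, vanishes on its boundary and solves \eqref{lin}. The coefficients are controlled by b) with $R'=R$. Lemma~\ref{small}, applied to $-U_z$, shows that the volume of this set cannot be small.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Solutions on a bounded cylinder}
We start with the next

\begin{prop}\label{bdd}
Let $\alpha_0>0$, $R_0>\rho_*(e^{-\alpha_0})$ and $R\ge R_0+1$. Then there exists an admissible solution on $\bar B_R\times\R$ with amplitude $\alpha_0$.
\end{prop}

\begin{proof}
\emph{Step 1. A fixed point problem.} In this proof we replace $z$ by $z/\ell$. The period becomes $2$, the equations \eqref{r1}--\eqref{r4} keep their form, and $\Lambda=\ell$ on the axis. Let $\B$ be the space of $\phi$-independent functions $U\in C^{1,1/2}(\bar B_R\times\R/2\mathbb Z)$ which are even in $z$ and satisfy $U(0,0)+U(0,1)=0$. For $U\in\B$ and $\ell=e^\tau$ put $J=\I(U_\rho^2)$ and
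\begin{equation}\label{ml}
m=\Big[e^{-J}\big(1+\I(Ve^J)\big)\Big]_{z=0}\exp\Big(-2\int_0^z\rho U_\rho U_z\,dz\Big),\qquad \Lambda=\ell\exp\I(V/m).
\end{equation}
These functions are positive, even and periodic. They satisfy \eqref{r3} and \eqref{r4}, and they satisfy \eqref{r2} at $z=0$, where $U_z=0$. Since $U_\rho^2=|\nabla_xU|^2$ and $\rho U_\rho=x\cdot\nabla_xU$, the functions $\log m$, $\log\Lambda$ and
\[(\log\Lambda)_z=\I\big((V'+2pV)U_z/m\big)\]
belong to $C^{0,1/2}$. They depend smoothly on $(\tau,U)$ and are bounded on bounded sets.

Let $\mathcal L_U$ be the linear operator on the left-hand side of \eqref{r1} with these coefficients. It has no term of order zero. So there is a unique periodic $v\in C^{2,1/2}$ with
\[\mathcal L_Uv=-\frac{V'(U)}{2m},\qquad v|_{\rho=R}=0.\]
Define $\K(\tau,U)=v-\frac12\big(v(0,0)+v(0,1)\big)\in\B$. By the Schauder theory, $\K$ is smooth and sends bounded sets to relatively compact sets.

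If $U\in C^{j,1/2}$ then $m,\Lambda,\Lambda_z\in C^{j-1,1/2}$ and $\K(\tau,U)\in C^{j+1,1/2}$. Hence the fixed points are smooth, and their convergence in $\R\times\B$ implies smooth convergence. By Proposition~\ref{red}, the fixed points are exactly the solutions satisfying \eqref{bc}. In particular, the shift $z\mapsto z+1$ preserves the set of fixed points, and the cylindrical solution $U_1$ is a fixed point for every $\tau$. By Lemma~\ref{lcyl}~a), all other fixed points have $U_z\not\equiv0$.

\smallskip
\emph{Step 2. The linearization.} The variation of \eqref{ml} at $U_1$ in the direction $\psi$ is
\[\delta\log m=-2p\psi+(\text{a function of }\rho).\]
The variation of $\Lambda$ does not contribute to the variation of $\mathcal L_UU_1$, because $U_1$ is independent of $z$. In view of \eqref{Q} we obtain
\[T_\tau\psi=-\mathcal L_{U_1}^{-1}(Q\psi)+(\text{a function of }\rho),\]
where the inverse is taken with Dirichlet conditions. Thus $T_\tau$ preserves the subspace $\B_0\subset\B$ of functions independent of $z$. On $\B_0$ it does not depend on $\tau$, and $1$ is not an eigenvalue by Lemma~\ref{lcyl}~a).

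Identify $\B/\B_0$ with the even periodic functions having mean zero in $z$. The induced operator is $-\mathcal L_{U_1}^{-1}Q$. It is symmetric with respect to the Dirichlet form of $-\mathcal L_{U_1}$. So the multiplicity of its eigenvalue $1$ is the nullity, and the total multiplicity of its eigenvalues in $(1,\infty)$ is the index, of the form
\[\int\big(\psi_\rho^2+\Lambda^{-2}\psi_z^2-Q\psi^2\big)\Lambda\,dx\,dz\]
on such functions vanishing at $\rho=R$. Expand in $\cos j\pi z$, $j\ge1$, and in the eigenfunctions of \eqref{sl}, with eigenvalues $\mu_1<\mu_2<\dots$ The form becomes diagonal, and its entries have the signs of $\mu_i+j^2\pi^2/\ell^2$. Since $R>\rho_*(1)$, we have $\mu_1=-\nu^2<0$. Put $\ell_R=\pi/\nu$. For $\ell\neq\ell_R$ close to $\ell_R$ the form is non-degenerate, with index $0$ if $\ell<\ell_R$ and index $1$ if $\ell>\ell_R$.

Therefore Theorem~\ref{rab} applies at $P_0=(\log\ell_R,U_1)$. Let $\mathcal S_0$ be the component of $P_0$ in $\mathcal S$.

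\smallskip
\emph{Step 3. Admissibility is preserved.} Let $\mathcal A\subset\mathcal S$ consist of $P_0$, the admissible solutions and their shifts by $z\mapsto z+1$. We claim that $\mathcal A$ is open and closed in $\mathcal S$. Put $\Omega=B_R\times(0,1)$.

If fixed points $U^i\ne U_1$ converge, consider $\psi_i=U^i_z/\sup|U^i_z|$. These are odd periodic solutions of \eqref{lin} which vanish at $\rho=R$. By the Schauder estimates, a subsequence converges smoothly to a non-zero solution $\psi$ of the limiting equation, and $\psi=0$ on $\partial\Omega$.

To prove closedness, let $(\tau,U)$ be a limit of admissible solutions. Then $\Theta\ge0$, and Theorem~\ref{pos} gives $\Theta>0$. Also $U_z\ge0$ on $\Omega$. If $U\ne U_1$, the strong maximum principle gives $U_z>0$ on $\Omega$, so $U$ is admissible. If $U=U_1$, then $\psi>0$ on $\Omega$ for the same reason, and Lemma~\ref{lcyl}~c) shows that $(\tau,U)=P_0$. The shifted solutions are treated by symmetry.

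To prove openness, let $(\tau_i,U^i)\in\mathcal S$ converge to an admissible solution or to $P_0$. It suffices to find a subsequence in $\mathcal A$. By Step~2 and the implicit function theorem, the only point of the form $(\tau,U_1)$ in $\mathcal S$ near $P_0$ is $P_0$. So we may assume $U^i\ne U_1$. For the cylindrical soliton \eqref{cyl} one calculates $|d\xi|^2=\Sigma^2/(s\Pi^2)$ and
\[\Theta=\frac{\Sigma^2-\Gamma^2}{s\Pi^2}-4c^2=\frac{4b^2\Gamma}{\Pi}>0.\]
Hence in both cases $U^i$ has $\Theta>0$ for large $i$.

The limit $\psi$ has no zeros in $\Omega$. In the first case it is a multiple of $U_z$, and in the second case this is Lemma~\ref{lcyl}~c). After a shift, if necessary, $\psi>0$. Choose a compact set $F\subset\Omega$ whose complement has small volume. For large $i$ we have $\psi_i>0$ on $F$, and Lemma~\ref{small} gives $\psi_i\ge0$ on $\Omega\setminus F$. By the strong maximum principle $\psi_i>0$ on $\Omega$. This proves the claim.

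\smallskip
\emph{Step 4. The amplitude reaches $\alpha_0$.} By Step~3, $\mathcal S_0\subset\mathcal A$. Thus $\mathcal S_0$ contains no point $(\tau,U_1)$ other than $P_0$, and Theorem~\ref{rab} shows that it is unbounded. The continuous function $|U(0,1)|$ vanishes at $P_0$. If it omitted the value $\alpha_0$ on the connected set $\mathcal S_0$, it would be smaller than $\alpha_0$ there. Then $\mathcal S_0$ would be bounded in $\R\times\B$ by Proposition~\ref{apr}~b), c) and d). So the value $\alpha_0$ is attained, and the corresponding solution or its shift is admissible.
\end{proof}

\subsection{The complete solitons}
The homothety $(g,H)\mapsto(\lambda^2g,\lambda^2H)$ divides $|H|$ by $\lambda$ and $\C$ by $\lambda^2$. We may therefore assume $h_+h_-=4$ and write $h_\pm=2e^{\pm\alpha}$ with $\alpha>0$.

\smallskip
\emph{Existence.} Apply Proposition~\ref{bdd} with $\alpha_0=\alpha$ and let $R\to\infty$. By Proposition~\ref{apr}~b) and c), along a subsequence the half-periods converge to some $\ell\in(0,\infty)$ and the solutions converge smoothly on compact sets to a solution on $\R^3$. The limit is even and $2\ell$-periodic in $z$. It satisfies the estimates of Proposition~\ref{apr}~a)--c) and
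\[U(0,0)=-\alpha,\qquad U(0,\ell)=\alpha,\qquad \Theta\ge0,\qquad U_z\ge0\ \text{ for }0<z<\ell.\]
Since $U_z\not\equiv0$, the strong maximum principle gives $U_z>0$ for $0<z<\ell$. Theorem~\ref{pos} gives $\Theta>0$, so $U_\rho>0$ off the axis by \eqref{pb}. As $|H|=2e^{-U}$, this proves b).

\smallskip
\emph{Completeness.} We have $\rho\partial_\rho=|d\xi|^{-2}\operatorname{grad}\xi$. Hence \eqref{two} and \eqref{kap} yield
\[\rho\,\partial_\rho|d\xi|^2=2|d\xi|^{-2}D^2\xi(d\xi,d\xi)\le2\kappa\le2k^2\le2e^{2\alpha}.\]
Therefore $|d\xi|^2\le C(1+\xi)$ for $\rho\ge1$. The function $\sqrt{1+\xi}$ has bounded gradient there, and it is proper on the quotient by $z\mapsto z+2\ell$. So the quotient is complete, and so is $(\R^3,g)$.

\smallskip
\emph{Bounded curvature.} Fix a point $o$ and put $\hat g=e^{-2(f-f(o))}g$. Since $|df|$ is bounded, $\hat g$ is uniformly equivalent to $g$ on the unit ball about $o$. By \eqref{ein},
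\[Ric^{\hat g}=df\otimes df-(2k^2+\C)g,\qquad \Delta^{\hat g}f=-e^{2(f-f(o))}(4k^2+\C).\]
On this ball the first expression is bounded and the second is bounded and Lipschitz, uniformly in $o$. As the dimension is three, $\hat g$ has bounded sectional curvature there. Pull back by the exponential map at $o$. On a ball of uniform size there are harmonic coordinates in which the metric has uniform $C^{1,1/2}$ bounds \cite{JK}. The Schauder estimate for $f-f(o)$ then bounds $\Hess f$ at $o$. By \eqref{sol3}, the Ricci tensor of $g$ is bounded, and hence so is its sectional curvature.

\smallskip
\emph{The isometry group.} By construction $O(2)\times D_\infty$ preserves $g$ and $f$. By \eqref{scal} and b), the maximum of $Scal^g$ is attained exactly at the points $o_j=(0,2j\ell)$, $j\in\mathbb Z$. Every isometry permutes these points, so the identity component $G$ of the isometry group fixes each of them. Thus $G$ is a connected subgroup of $SO(T_{o_0}\R^3)$ containing $SO(2)$, that is, $G=SO(2)$ or $G=SO(3)$.

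Suppose that $G=SO(3)$. Rotating a minimizing geodesic from $o_0$ to $o_1$, we see that all geodesics from $o_0$ reach $o_1$ at the same time. None of them minimizes afterwards, which is impossible on a complete non-compact manifold. Hence $G=SO(2)$.

Every isometry normalizes $G$ and so preserves the axis. After composition with an element of $O(2)\times D_\infty$ it fixes $o_0$ and its differential there is the identity. This proves a).

\smallskip
\emph{The holonomy.} The holonomy groups of $\nabla^\pm$ are connected because $\R^3$ is simply connected. A proper connected subgroup of $SO(3)$ fixes a non-zero vector, which would give a nowhere vanishing parallel vector field. Since the torsion is skew-symmetric, this field would be Killing. By a), every Killing field is a multiple of $\partial_\phi$ and vanishes on the axis. This proves c), and with it Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{co1} and Corollary~\ref{co2}}
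The translation $z\mapsto z+2\ell$ preserves $(g,H,f)$, so the soliton descends to $\R^2\times S^1$. The axis is the fixed set of $G$. Hence $h_+/h_-$ and $\C/(h_+h_-)$ are homothety invariants of the soliton, and they take all values in $(1,\infty)\times[0,\infty)$. A cylindrical soliton, or a metric which splits off a line, has a nowhere vanishing Killing field, and this is excluded by Theorem~\ref{main}~a). The solitons with $\C=0$ form the stated subfamily. This proves Corollary~\ref{co1}.

For Corollary~\ref{co2} we may assume, after a homothety, that the cylindrical soliton is $U_1$. Let $\alpha\to0$ in the construction above. The estimates of Proposition~\ref{apr} hold with $\alpha_0=1$. So a subsequence converges smoothly on compact sets to a solution with $U=0$ on the axis, and the half-periods converge to some $\ell_\infty\in[0,\infty)$. If $\ell_\infty=0$, the limit is independent of $z$. If $\ell_\infty>0$, then $U_z$ is non-negative for $0<z<\ell_\infty$ and vanishes on the axis, so $U_z\equiv0$ by the strong maximum principle. In both cases the limit is $U_1$ by Lemma~\ref{lcyl}~a).\qed

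\section{Concluding remarks and further investigations}
We have found that every cylindrical soliton belongs to a larger family of complete periodic solitons, in which the extreme values of $|H|$ on the axis can be prescribed independently. A classification of complete three-dimensional solitons with torsion has to include these spaces, already for $\C=0$. Their products with flat factors are complete solitons in every dimension $n\ge4$.

Our argument gives existence only. We do not know whether $(\C,h_-,h_+)$ determines the soliton, or whether the solitons depend continuously on these parameters. It would also be interesting to describe the limit $h_+/h_-\to\infty$ for $\C=0$, where one may expect the conical soliton of \cite{CW} to appear after rescaling at the maxima of $|H|$.

The condition $\C\ge0$ is used in \eqref{pb}, whereas a compact soliton with $H\ne0$ has $\C<0$, as one sees by integrating \eqref{dil} against $e^{-f}$. Our results therefore leave open the conjecture on compact three-dimensional solitons stated in \cite{S2}. They also leave open whether a complete three-dimensional soliton with $H\neq0$ can have no Killing field at all on its universal cover.

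\end{document}
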